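\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\bigp}{\mathcal{P}}
\let\leq\leqslant
\let\geq\geqslant
\newenvironment{enumeratei}{\begin{enumerate}[label=\textup{(\roman*)}, noitemsep, topsep=1.5mm]}{\end{enumerate}}

\title{Making Octants Colorful in Two Greedy Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cardinal, Knauer, Micek, and Ueckerdt that a finite point set in $\mathbb{R}^3$ always has a $k$-coloring in which all colors appear in each negative octant with at least $k^a$ points, for a constant $a<6$. The coloring is built in two greedy passes and analyzed by a direct count. The argument needs no recursion on the number of colors, and it does not use the two-color theorem of Keszegh and P\'alv\"olgyi. It also shows that $18k(k-1)$ points suffice for $k\geq 2$, improving the previous bound of $O(k^{5.09})$. Quadratic bounds for decomposing coverings by homothetic triangles and by bottomless rectangles follow.
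\end{abstract}

\maketitle

\section{Introduction and Main Results}

We consider colorings of finite point sets with respect to a family of geometric ranges. A range is \emph{colorful} in a $k$-coloring if all $k$ colors appear on its points. The problem is to estimate the least number $p(k)$ for which every finite point set has a $k$-coloring that makes all ranges with at least $p(k)$ points colorful.

\subsection{Octants in three-space.}

Here the ranges are the \emph{negative octants}, or simply \emph{octants}. These are the sets $(-\infty,u]\times(-\infty,v]\times(-\infty,w]$, and the point $(u,v,w)$ is called the \emph{apex}. Cardinal, Knauer, Micek, and Ueckerdt~\cite{CKMU14} proved that $p(k)$ is polynomially bounded for octants. Our purpose is to give a simpler proof, which also yields a better bound.

\begin{theorem}
\label{thm:ub}
Let $k\geq 2$. Every finite set $\bigp\subset\mathbb{R}^3$ has a $k$-coloring in which each octant with at least $18k(k-1)$ points of $\bigp$ is colorful.
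\end{theorem}

The threshold is $36$ for $k=2$, and it is less than $27k^2\leq k^5$ for $k\geq 3$. As the case $k=1$ is trivial, we recover the main theorem of~\cite{CKMU14} for every $k$.

\begin{corollary}
\label{cor:ckmu}
Let $a=\log_2 36<6$ and $k\geq 1$. Every finite set $\bigp\subset\mathbb{R}^3$ has a $k$-coloring in which each octant with at least $k^a$ points of $\bigp$ is colorful.
\end{corollary}

Section~\ref{sec:pf} contains the whole proof of Theorem~\ref{thm:ub} and uses no outside result.

\subsection{Coverings, triangles, and bottomless rectangles.}

The reductions in~\cite{KP12,CKMU14} carry the new bound over to covering problems. A point $q$ lies in the octant with apex $p$ exactly when $-p$ lies in the octant with apex $-q$, so points and octants can exchange roles. Furthermore, octants cut out all positive homothets of a triangle on the plane $x+y+z=0$. On the plane $x+y=0$ they cut out all \emph{bottomless rectangles}, that is, all sets $[u,v]\times(-\infty,w]$.

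\begin{corollary}
\label{cor:dual}
Let $k\geq 2$, and let $\mathcal{C}$ be a finite family of octants, of positive homothets of a triangle, or of bottomless rectangles. Then $\mathcal{C}$ splits into $k$ subfamilies, each of which covers all points lying in at least $18k(k-1)$ members of $\mathcal{C}$.
\end{corollary}

The usual compactness argument (see~\cite{KP12}) then gives the following.

\begin{corollary}
\label{cor:inf}
For $k\geq 2$, a locally finite $18k(k-1)$-fold covering of the plane by positive homothets of a triangle always splits into $k$ coverings.
\end{corollary}

\section{Previous Results}

The study of decompositions of multiple coverings goes back to Pach~\cite{Pa80}. For translates of a convex polygon, Gibson and Varadarajan~\cite{GV11} obtained a bound linear in $k$. For homothets, Kov\'acs~\cite{Ko13} showed that no bound exists once the polygon has four or more sides. A recent account of the area is the survey~\cite{DKPPT}.

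\subsubsection*{Previous results on octants.}

Keszegh and P\'alv\"olgyi proved that $p(2)\leq 12$~\cite{KP12} and deduced a doubly exponential bound on $p(k)$~\cite{KP14}. The proof of the polynomial bound in~\cite{CKMU14} has four parts:
\begin{enumerate}[label=(\arabic*), noitemsep, topsep=1.5mm]
\item the two-color theorem of~\cite{KP12}, proved by a sweep that grows a forest while maintaining four invariants;
\item a lemma covering the space below $n$ pairwise non-dominating points with $2n+1$ octants, which extends the self-coverability of triangles~\cite{KPself};
\item a recursion, taken from~\cite{CKMU13}, that doubles the number of colors;
\item a reduction of arbitrary point sets to non-dominating layers.
\end{enumerate}
A refinement of the first part gave $p(2)\leq 9$ and hence $p(k)=O(k^{5.09})$~\cite{KP15}. This is the bound recorded in~\cite{DKPPT}, and we know of no better one and of no other route to a polynomial bound. Our two lemmas replace all four parts. In particular, they reprove that $p(2)$ is finite, though with a worse constant.

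\subsubsection*{Previous results on greedy colorings.}

Both of our passes build on known ideas. Sweeping in the $z$-direction, and treating comparable and incomparable points of the $xy$-projection differently, comes from~\cite{KP12}. Our first pass is modeled on the algorithm of Asinowski et al.~\cite{A13} for points appearing on a line. That algorithm puts a missing color on one of the $k$ middle points of a long gap, so that the margins keep equal colors apart.

Our second pass has two rules. The first keeps a tentative color unless it is redundant, as does the recoloring step in~\cite[Lemma~3]{CKMU14}. The second picks the color that is the last to appear below the current point. Cardinal, Knauer, Micek, P\'alv\"olgyi, Ueckerdt, and Varadarajan~\cite[Section~2.1]{CKMPUV} used this rule for each type of monotone configuration of bottomless rectangles, and they asked how such colorings can be combined.

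What we add is a way to make the two passes compatible. Each tentative color comes with a \emph{deadline}, and the points of an octant are counted in two different ways, according to whether their deadline has passed.

\section{Proof of Theorem~\ref{thm:ub}}
\label{sec:pf}

Write $[k]=\{1,\ldots,k\}$, and let $x(p),y(p),z(p)$ be the coordinates of a point $p$. We may assume that no two points of $\bigp$ agree in any coordinate. Indeed, if we replace the values of each coordinate by their ranks, breaking ties arbitrarily, then every subset that was cut out by an octant still is. If $A$ is an octant or a nonempty finite set, then $x(A),y(A),z(A)$ denote the maxima of the three coordinates over $A$. For a nonempty finite set $S$, let $Q(S)$ be the smallest octant containing $S$; its apex is $(x(S),y(S),z(S))$.

For $p,q\in\bigp$, write $q\prec p$ if $x(q)<x(p)$ and $y(q)<y(p)$. Note that this order ignores $z$. A \emph{staircase} is a subset of $\bigp$ in which no two points are comparable under $\prec$. Thus $y$ decreases along a staircase as $x$ increases. We split each staircase of size $9k$, in order of increasing $x$, into $4k$ \emph{left} points, $k$ \emph{middle} points, and $4k$ \emph{right} points.

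The first pass gives some of the points a tentative color, called a \emph{label}.

\medskip
\noindent\textbf{First pass.}
Go through all staircases $S$ of size $9k$ in order of nondecreasing $z(S)$. If a point of $S$ already has a label, skip $S$. Otherwise \emph{select} $S$: give each label in $[k]$ that is currently absent from $Q(S)$ to one middle point of $S$, using different points for different labels.
\medskip

A point $p$ labeled at the turn of $S$ gets the \emph{deadline} $t(p)=z(S)$. A point that is never labeled gets $t(p)=\infty$. Given an octant $Q$, call a point $p\in\bigp\cap Q$ \emph{early} if $t(p)\leq z(Q)$, and \emph{late} otherwise. Every early point has a label.

\begin{lemma}
\label{lem:labels}
Let $Q$ be an octant containing $N$ points of $\bigp$, and suppose that some label in $[k]$ appears on no early point of $Q$. Then
\begin{enumeratei}
\item no $9k$ late points of $Q$ form a staircase;
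\item each label appears on at most $2+N/(2k)$ early points of $Q$.
\end{enumeratei}
\end{lemma}

\begin{proof}
First observe that \emph{$Q$ contains no selected staircase}. Indeed, right after $S$ is selected, every label appears in $Q(S)$ on a point with deadline at most $z(S)$. If $S\subseteq Q$, all these points are early points of $Q$, contrary to the assumption.

(i) Suppose that $9k$ late points of $Q$ form a staircase $S$. Their deadlines exceed $z(Q)\geq z(S)$, so none of them had a label when the turn of $S$ came. Hence $S$ was selected, contradicting the observation.

(ii) Fix a label $i$. Each early point with this label received it from a selected staircase $S$ with $z(S)\leq z(Q)$. Since $S\not\subseteq Q$, we have $x(S)>x(Q)$ or $y(S)>y(Q)$. Let $p_1,\ldots,p_s$ be the early points with label $i$ for which the first inequality holds, in the order in which they were labeled. Let $S_1,\ldots,S_s$ be their staircases; these are distinct, as a staircase gives out label $i$ at most once.

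Let $2\leq j\leq s$. Label $i$ was absent from $Q(S_j)$ when the turn of $S_j$ came, so $p_{j-1}\notin Q(S_j)$. On the other hand,
\[
x(p_{j-1})\leq x(Q)<x(S_j)
\qquad\text{and}\qquad
z(p_{j-1})\leq z(S_{j-1})\leq z(S_j).
\]
It follows that $y(p_{j-1})>y(S_j)$. Therefore each of the $4k$ left points $q$ of $S_j$ satisfies
\begin{gather*}
x(q)<x(p_j)\leq x(Q),\qquad z(q)\leq z(S_j)\leq z(Q),\\
y(p_j)<y(q)<y(p_{j-1})\leq y(Q).
\end{gather*}
So the left points of $S_2,\ldots,S_s$ all lie in $Q$, and the last line shows that they are all distinct. This gives $4k(s-1)\leq N$, that is, $s\leq 1+N/(4k)$. Exchanging $x$ with $y$, and left with right, gives the same bound for the points with $y(S)>y(Q)$.
\end{proof}

The second pass chooses the actual colors.

\medskip
\noindent\textbf{Second pass.}
Go through the points $p\in\bigp$ in order of increasing $x(p)$, so that all points $q\prec p$ are colored before $p$. For $i\in[k]$, let
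\[
h_i(p)=\min\{z(q) : q\prec p \text{ and $q$ has color $i$}\},
\]
where $\min\emptyset=\infty$.
\begin{enumerate}[label=(\alph*), noitemsep, topsep=1.5mm]
\item If $p$ has a label $i$ and $h_i(p)>t(p)$, give $p$ the color $i$.
\item Otherwise, give $p$ any color $i$ that maximizes $h_i(p)$.
\end{enumerate}

\begin{lemma}
\label{lem:colors}
Let $Q$ be an octant containing no point of color $m\in[k]$. Then
\begin{enumeratei}
\item no early point of $Q$ has label $m$;
\item the late points of $Q$ of any one color form a staircase.
\end{enumeratei}
\end{lemma}

\begin{proof}
Every $p\in\bigp\cap Q$ satisfies $h_m(p)>z(Q)$, because any point $q\prec p$ with $z(q)\leq z(Q)$ lies in $Q$.

(i) An early point $p$ with label $m$ would have $h_m(p)>z(Q)\geq t(p)$, and rule~(a) would give it color $m$.

(ii) Suppose that $q\prec p$ are late points of $Q$ with the same color $i$. Then $h_i(p)\leq z(q)\leq z(Q)$. As $z(Q)<t(p)$, the point $p$ did not get color $i$ by rule~(a). As $z(Q)<h_m(p)$, it did not get color $i$ by rule~(b) either, a contradiction.
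\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Run both passes, and let $Q$ be an octant that contains $N$ points of $\bigp$ and is not colorful. By Lemma~\ref{lem:colors}(i), its early points carry at most $k-1$ different labels, so Lemma~\ref{lem:labels} applies. Hence there are at most $(k-1)(2+N/(2k))$ early points. By Lemma~\ref{lem:colors}(ii), the late points split into at most $k-1$ staircases, each of which has at most $9k-1$ points by Lemma~\ref{lem:labels}(i). Altogether,
\[
N\leq (k-1)\Bigl(2+\frac{N}{2k}\Bigr)+(k-1)(9k-1),
\]
which rearranges to
\[
N\leq 2k(k-1)\,\frac{9k+1}{k+1}<18k(k-1).\qedhere
\]
\end{proof}

\section*{Discussion and Open Problems}

It is also shown in~\cite{CKMU14} that no bound on $p(k)$ can be achieved semi-online, that is, by a single sweep that assigns colors irrevocably and keeps the swept part correctly colored. This is consistent with our proof. The first pass is a sweep in the $z$-direction, but its labels are tentative, and the colors are fixed only afterwards by a sweep in another direction.

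The question from~\cite{CKMU14} whether $p(k)=O(k)$ for octants is not settled here, and a sharper analysis of the algorithm as stated cannot settle it. To see this, take staircases $A_1,\ldots,A_{k-1}$ of $9k-1$ points each, with $q\prec p$ whenever $q\in A_i$, $p\in A_j$, and $i<j$. The first pass assigns no label. If rule~(b) breaks ties in favor of the smallest color, then all of $A_j$ gets color $j$, so an octant with $(k-1)(9k-1)$ points misses color $k$. A linear bound along these lines would have to spread the colors over short staircases as well.

\begin{thebibliography}{99}

\bibitem{A13}
A.~Asinowski, J.~Cardinal, N.~Cohen, S.~Collette, T.~Hackl, M.~Hoffmann, K.~Knauer, S.~Langerman, M.~Laso\'n, P.~Micek, G.~Rote, and T.~Ueckerdt.
Coloring hypergraphs induced by dynamic point sets and bottomless rectangles.
arXiv:1302.2426, 2013.

\bibitem{CKMPUV}
J.~Cardinal, K.~Knauer, P.~Micek, D.~P\'alv\"olgyi, T.~Ueckerdt, and N.~Varadarajan.
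Colouring bottomless rectangles and arborescences.
arXiv:1912.05251.

\bibitem{CKMU13}
J.~Cardinal, K.~Knauer, P.~Micek, and T.~Ueckerdt.
Making triangles colorful.
\emph{J. Comput. Geom.}, 4, 2013. arXiv:1212.2346.

\bibitem{CKMU14}
J.~Cardinal, K.~Knauer, P.~Micek, and T.~Ueckerdt.
Making octants colorful and related covering decomposition problems.
\emph{SIAM J. Discrete Math.}, 28(4):1948--1959, 2014. arXiv:1307.2705.

\bibitem{DKPPT}
G.~Dam\'asdi, B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, and G.~T\'oth.
Coloring geometric hypergraphs: a survey.
arXiv:2512.09509, 2025.

\bibitem{GV11}
M.~Gibson and K.~Varadarajan.
Optimally decomposing coverings with translates of a convex polygon.
\emph{Discrete Comput. Geom.}, 46(2):313--333, 2011.

\bibitem{KP12}
B.~Keszegh and D.~P\'alv\"olgyi.
Octants are cover-decomposable.
\emph{Discrete Comput. Geom.}, 47(3):598--609, 2012.

\bibitem{KPself}
B.~Keszegh and D.~P\'alv\"olgyi.
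Convex polygons are self-coverable.
arXiv:1307.2411, 2013.

\bibitem{KP14}
B.~Keszegh and D.~P\'alv\"olgyi.
Octants are cover-decomposable into many coverings.
\emph{Comput. Geom.}, 47(5):585--588, 2014.

\bibitem{KP15}
B.~Keszegh and D.~P\'alv\"olgyi.
More on decomposing coverings by octants.
\emph{J. Comput. Geom.}, 6:300--315, 2015.

\bibitem{Ko13}
I.~Kov\'acs.
Indecomposable coverings with homothetic polygons.
arXiv:1312.4597, 2013.

\bibitem{Pa80}
J.~Pach.
Decomposition of multiple packing and covering.
In \emph{2.~Kolloquium \"uber Diskrete Geometrie}, Salzburg, 1980.

\end{thebibliography}

\end{document}
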